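\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Local quantum fluctuations of sine-Gordon multi-solitons.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form the renormalized one-loop energy-momentum tensor of any number of sine-Gordon kinks, antikinks and breathers, at every point of space-time and including the back reaction of the mesons. The calculation rests on a Green's function, built from the Lax pair, that carries out the local renormalization on every smooth classical solution. It also gives the local energy and pressure of solitons in a meson gas and of the kink on a circle of any length.
\end{abstract}

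\noindent{\it Keywords:} Sine-Gordon solitons, breathers, Green's function, energy-momentum tensor.

\section{Introduction.}
The sine-Gordon equation is one of the few relativistic field equations whose solitons can be followed exactly through a collision. In the quantum theory each soliton carries a cloud of virtual mesons. This paper determines where the energy of that cloud lies, also while the solitons overlap.

With lengths measured in units of the inverse meson mass, the Lagrangian is
\begin{equation}
\mathcal L=\frac1g\Big[\tfrac12(\Phi_t^2-\Phi_z^2)-U(\Phi)\Big],\qquad U=1-\cos\Phi ,
\end{equation}
and the dimensionless coupling $g$ counts loops. The kink $4\arctan e^z$ has classical mass $8/g$. Dashen, Hasslacher and Neveu (DHN) \cite{DHN} found that one loop changes the kink and breather masses through the replacement $1/g\to1/g-1/8\pi$. The same replacement governs soliton scattering \cite{FK}. The total energy of the kink on a circle has also been studied at this order \cite{MRS,P}.

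Local quantities are less well known. Cavero-Pel\'aez and Mateos Guilarte \cite{CG} computed the Green's function of the static kink with decaying and periodic boundary conditions, together with the unrenormalized energy density at fixed frequency. Renormalized densities of supersymmetric and $\phi^4$ kinks are given in \cite{SVV,GLN,IK}. For the sine-Gordon kink, the most complete treatments are those of Alberti Martin, Schlesier and Zahn \cite{MSZ} and of Graham and Weigel \cite{GW}, whose profiles differ. All these works concern a single static kink. On a time-dependent background one cannot separate frequencies, and the shift of the mean field is needed even to conserve the total energy \cite{MSZ}. The fluctuations of an additional field during a kink-antikink collision have been followed numerically \cite{MSVZ}, but we know of no renormalized one-loop density for a collision or a breather in the sine-Gordon model itself.

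Our aim is to remove the restriction to one static kink. In Section 3 we renormalize on an arbitrary smooth solution and show that the DHN replacement holds point by point, up to an ultraviolet finite term that depends on the state. In Section 4 we evaluate that term for $N$ solitons with rapidities $\theta_j$ and position parameters $q_j$. If $\T_{\mu\nu}/g$ is the classical tensor, the result in the meson vacuum is
\begin{equation}
\boxed{\;\langle T_{\mu\nu}\rangle=\Big[\frac1g-\frac1{8\pi}-\frac1{16\pi}\sum_{j,k=1}^N\frac{\theta_j-\theta_k}{\sinh(\theta_j-\theta_k)}\,\partial_{q_j}\partial_{q_k}+\frac12C^{ab}\partial_a\partial_b\Big]\T_{\mu\nu}\;}\label{main}
\end{equation}
The quotient equals $1$ for $j=k$. The last term is the average over the soliton wave packet, which has covariance $gC^{ab}$ in the variables $(q,\theta)$. Section 5 treats the circle, and Section 6 compares with known results. Throughout, expectation values are given up to and including the first correction in the formal expansion in $g$.

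\section{Soliton fluctuation dynamics.}
Let $u=(z+t)/2$ and $v=(z-t)/2$, and let $\Phi$ be a real smooth solution of $\Phi_{uv}=\sin\Phi$ on the plane. Then
\begin{equation}
\T_{00}=\tfrac14(\Phi_u^2+\Phi_v^2)+U,\qquad \T_{11}=\tfrac14(\Phi_u^2+\Phi_v^2)-U,\qquad \T_{01}=\tfrac14(\Phi_u^2-\Phi_v^2).\label{Tcl}
\end{equation}
Conservation means $\partial_v(\Phi_u^2)=2\partial_uU$ and the same with $u\leftrightarrow v$. We expand the quantum field as $\hat\Phi=\Phi+\sqrt g\,\phi+g\phi_1+\dots$, with $\langle\phi\rangle=0$ and $\eta=\langle\phi_1\rangle$. The field equation gives
\begin{equation}
P\phi=0,\qquad P\eta=-\tfrac12\sin\Phi\,\langle\phi^2\rangle,\qquad P=\partial_u\partial_v-\cos\Phi .
\end{equation}
Adding a homogeneous solution to $\eta$ amounts to changing the classical background at order $g$, and is part of the choice of state.

For two points $x,x'$ put $\Delta u=u-u'$, $\Delta v=v-v'$ and $\zeta=\Delta u\,\Delta v$. The Riemann function $R(x,x')$ is the unique solution of $PR=0$ that equals $1$ on $\zeta=0$. The canonical commutator is
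\begin{equation}
[\phi(x),\phi(x')]=-\tfrac i4(\sgn\Delta u-\sgn\Delta v)\,R(x,x').\label{ccr}
\end{equation}
All two-point functions are therefore fixed by the symmetric one, $G=\frac12\langle\{\phi(x),\phi(x')\}\rangle$. We consider Hadamard states, for which
\begin{equation}
G=-\frac{R}{4\pi}\big(\log|\zeta|+2\gamma\big)+w\label{had}
\end{equation}
near $x=x'$, where $w$ is smooth and symmetric and $\gamma$ is Euler's constant.

We follow the point-splitting prescription of \cite{MSZ}. Writing $[\,\cdot\,]$ for the value at $x'=x$, we have $\langle\phi^2\rangle=[w]$ and
\begin{equation}
\langle\hat\Phi_u^2\rangle=\Phi_u^2+g\big(2\Phi_u\eta_u+[w_{uu'}]\big),\qquad
\langle:\!F(\hat\Phi)\!:\rangle=F+g\big(F'\eta+\tfrac12F''[w]\big),\label{ren}
\end{equation}
and likewise for $\hat\Phi_v^2$. The constant in (\ref{had}) makes $[w]$ vanish in the vacuum, which is the usual no-tadpole condition. The tensor $g\langle T_{\mu\nu}\rangle$ is (\ref{Tcl}) evaluated with (\ref{ren}), except that
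\begin{equation}
U\ \longrightarrow\ \langle:\!U(\hat\Phi)\!:\rangle-\frac g{8\pi}U .\label{anom}
\end{equation}

The last term is the known anomaly \cite{MSZ,FC}, and conservation fixes it as follows. Let $c=\cos\Phi$, let $\bar x$ be the midpoint of $x$ and $x'$, and let $O_2$ denote smooth terms of second order in $x-x'$. Then $R=1+\zeta\,(c(\bar x)+O_2)$, and $PG=0$ gives
\[
4\pi Pw=\frac{R_u}{\Delta v}+\frac{R_v}{\Delta u}=2c(\bar x)+\tfrac12(\Delta u\,c_u+\Delta v\,c_v)+O_2 .
\]
Hence $\partial_v[w_{uu'}]=2[w_{uvu'}]=c\,\partial_u[w]+c_u/4\pi$. With the equation for $\eta$, this yields $\partial_v\langle\hat\Phi_u^2\rangle=2\partial_u(\langle:\!U\!:\rangle-gU/8\pi)$, as required.

\section{Green's function on an arbitrary background.}
The field equation is the compatibility condition of the Lax pair \cite{AKNS}
\begin{equation}
\Psi_u=A\Psi,\quad\Psi_v=B\Psi,\qquad A=\frac1{2p}e^{-i\Phi\sigma_3/2}\sigma_1e^{i\Phi\sigma_3/2},\quad B=\frac p2\sigma_1-\frac i2\Phi_v\sigma_3 .\label{lax}
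\end{equation}
For an invertible solution $\Psi$ define
\begin{equation}
Q=\Psi^{-1}\sigma_3\Psi,\qquad h(p;x,x')=\tfrac12\tr Q(x)Q(x').
\end{equation}
Differentiation gives $Q_v=ip\,\Psi^{-1}\sigma_2\Psi$ and then $PQ=0$. This is Pohlmeyer's relation with the $O(3)$ model \cite{Poh}, and the entries of $Q$ are the squared eigenfunctions of soliton perturbation theory \cite{MS,Kaup}.

The function $h$ is a symmetric solution of $Ph=0$ and does not depend on the choice of $\Psi$. It is even in $p$, because $\sigma_3\Psi$ solves (\ref{lax}) with $-p$. For $p=i\lambda$, $\lambda=e^\vartheta>0$, we can take $\Psi$ unitary, so $h$ is real. Moreover
\begin{equation}
[h]=1,\qquad[h_{vv'}]=\lambda^2,\qquad[h_{uu'}]=\lambda^{-2}.\label{hlim}
\end{equation}

Our first result is that, {\it on every smooth background, the integral
\begin{equation}
G_\Phi(x,x')=\lim_{\Omega\to\infty}\int_{-\Omega}^{\Omega}\frac{d\vartheta}{4\pi}\,h(ie^\vartheta;x,x')\label{GPhi}
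\end{equation}
solves $PG_\Phi=0$ and has the form (\ref{had}), with a smooth part $w^\Phi$ that satisfies}
\begin{equation}
[w^\Phi]=0,\qquad[w^\Phi_{uu'}]=-\frac{\Phi_u^2}{8\pi},\qquad[w^\Phi_{vv'}]=-\frac{\Phi_v^2}{8\pi}.\label{wlim}
\end{equation}

To prove it we write $h$ as a superposition of free waves. Normalize $\Psi=1$ at the corner $(u',v)$. Then $Q(x')=\sum_iZ_i\sigma_i$ is obtained by transporting $\sigma_3$ from $v'$ to $v$ at fixed $u'$. In the variables $Z^\pm=Z_3\pm iZ_2$ and $Z^0=Z_1$, the transport equations are
\begin{equation}
\partial_vZ^\pm=\pm i\lambda Z^\pm\pm i\Phi_vZ^0,\qquad\partial_vZ^0=\tfrac i2\Phi_v(Z^+-Z^-),\label{Z}
\end{equation}
with $Z^\pm=1$ and $Z^0=0$ at $v=v'$. Iterate in $\Phi_v$. The term of order $l$ is a sum over sequences $\epsilon_0,\dots,\epsilon_l$ that are alternately $\pm1$ and $0$, starting with $\epsilon_0=\pm1$. Each summand is a constant of modulus at most one times
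\[
\Delta v^{\,l}\int_{0<r_1<\dots<r_l<1}d^lr\;e^{i\lambda s\Delta v}\prod_{k=1}^l\Phi_v(u',v'+r_k\Delta v),\qquad s=\sum_{k=0}^l\epsilon_k(r_{k+1}-r_k),
\]
where $r_0=0$ and $r_{l+1}=1$. Always $|s|\le1$, and $|s|=1$ for $l=0$. For $l\ge1$ we have $\partial s/\partial r_1=\pm1$, so the integral of $\big|\log|s|\big|$ over the simplex is at most $2/(l-1)!$.

The substitution $\Psi\to e^{i\Phi\sigma_3/2}\Psi$ brings the $u$ equation to the same form, with $(\lambda,\Phi_v)$ replaced by $(-1/\lambda,-\Phi_u)$. This gives a similar series for $Q(x)$. Multiplying the two series and using that $h$ is even, we find for all complex $\lambda\neq0$
\begin{equation}
h=\int d\mu\;a(x,x')\cos\big(\lambda s\Delta v-s'\Delta u/\lambda\big).\label{rep}
\end{equation}
Here $\int d\mu$ stands for the sum over orders and sequences and the integral over both simplices. The amplitude $a$ is smooth and independent of $\lambda$. The factorials ensure that $\int d\mu\,(1+\big|\log|ss'|\big|)\sup|\partial^\alpha a|$ is finite on compact sets, for derivatives $\partial^\alpha$ of any order.

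The free Green's function, a Bessel function $K_0$ or $Y_0$, is
\[
\int_0^\infty\frac{d\lambda}{4\pi\lambda}\cos\Big(\lambda\alpha-\frac\beta\lambda\Big)=-\frac{I(\alpha\beta)}{4\pi}\big(\log|\alpha\beta|+2\gamma\big)+w^0(\alpha\beta),\qquad I(y)=\sum_{l\ge0}\frac{y^l}{l!^2},
\]
where $w^0$ is entire and $w^0(0)=0$. For bounded $\alpha,\beta$, the truncated integrals are bounded by a constant times $1+\big|\log|\alpha|\big|+\big|\log|\beta|\big|$. By dominated convergence (\ref{GPhi}) converges locally in $L^1$, so $PG_\Phi=0$. It has the form (\ref{had}) with the smooth functions
\begin{equation}
\tilde R=\int d\mu\,a\,I(ss'\zeta),\qquad w^\Phi=\int d\mu\,a\Big[w^0(ss'\zeta)-\frac{I(ss'\zeta)}{4\pi}\log|ss'|\Big]\label{wPhi}
\end{equation}
in place of $R$ and $w$. By (\ref{rep}), $\tilde R$ is the mean of $h$ over a circle around $\lambda=0$, so $P\tilde R=0$. On $\Delta u=0$ we have $h=Z_3$, which is entire in $\lambda$ and equals $1$ at $\lambda=0$. Thus $\tilde R=1$ there, and similarly on $\Delta v=0$. Therefore
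\begin{equation}
R=\tilde R=\oint\frac{dp}{2\pi ip}\,h .\label{Riem}
\end{equation}

It remains to evaluate $w^\Phi$ on $\Delta u=0$, where $\zeta=0$ and only $|s'|=1$ contributes. Only even orders enter $Z_3$, and order zero drops out of (\ref{wPhi}) because $|s|=1$. With $r=r_1$ and $r'=1-r_2$, the integrand of order two in $Z_3$ is $\Delta v^2\Phi_v\Phi_v\sin(\lambda r\Delta v)\sin(\lambda r'\Delta v)$. Consequently
\[
w^\Phi\big|_{\Delta u=0}=-\frac{\Phi_v^2\Delta v^2}{8\pi}\int_{\substack{r,r'>0\\ r+r'<1}}dr\,dr'\,\log\frac{|r-r'|}{r+r'}+O(\Delta v^3)=\frac{\Phi_v^2\Delta v^2}{16\pi}+O(\Delta v^3).
\]
The calculation on $\Delta v=0$ is the same, and (\ref{wlim}) follows.

For any Hadamard state, $S=G-G_\Phi$ is now a smooth solution of $PS=0$. The terms (\ref{wlim}) and (\ref{anom}) add up to a multiple of the classical tensor, so that
\begin{equation}
\langle T_{\mu\nu}\rangle=\Big(\frac1g-\frac1{8\pi}\Big)\T_{\mu\nu}+\delta\T_{\mu\nu},\qquad\langle:\!F(\hat\Phi)\!:\rangle=F+g\,\delta F.\label{gen}
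\end{equation}
The remainders require no subtraction. They are given by
\begin{equation}
\delta(\Phi_u^2)=2\Phi_u\eta_u+[S_{uu'}],\qquad\delta F=F'\eta+\tfrac12F''[S],\qquad P\eta=-\tfrac12\sin\Phi\,[S],\label{delta}
\end{equation}
and likewise for $\Phi_v^2$.

These equations are linear in $S$, and we shall need two solutions. First, suppose that $\Phi$ depends on parameters $y^a$, and let $c^{ab}$ be constant and symmetric. Differentiating the field equation twice gives $P\Phi_{ab}=-\sin\Phi\,\Phi_a\Phi_b$. By the chain rule,
\begin{equation}
S=c^{ab}\Phi_a(x)\Phi_b(x')\quad\Longrightarrow\quad\eta=\tfrac12c^{ab}\Phi_{ab},\qquad\delta=\tfrac12c^{ab}\partial_a\partial_b .\label{rule1}
\end{equation}
This extends the treatment of the translational mode in \cite{MSZ}. Second, the dilation $\Lambda=z\partial_z+t\partial_t$ obeys $P\Lambda\Phi=2\sin\Phi$. Using (\ref{hlim}) we get
\begin{equation}
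S=\int\frac{d\vartheta}{2\pi}\,n(\vartheta)\,h\quad\Longrightarrow\quad\eta=-\frac{\bar n}4\Lambda\Phi,\qquad\delta\T_{\mu\nu}=-\frac{\bar n}4(\Lambda+2)\T_{\mu\nu}+\int\frac{d\vartheta}{2\pi}\,n\,k_\mu k_\nu ,\label{rule2}
\end{equation}
where $\bar n=\int n\,d\vartheta/2\pi$ and $k_\mu=(\cosh\vartheta,-\sinh\vartheta)$.

\section{Multi-solitons with decaying boundary conditions.}
Choose distinct rapidities $\theta_1,\dots,\theta_N$ with $|\mathrm{Im}\,\theta_j|<\pi/2$, and amplitudes $e^{c_j}$. Each pair $(\theta_j,e^{c_j})$ is either real, for a kink or antikink, or occurs together with its complex conjugate, for a breather. Put $\theta_{jk}=\theta_j-\theta_k$, $p_j=e^{\theta_j}$, $\xi(p)=u/p+pv$ and $E_j=e^{c_j+\xi(p_j)}$. Hirota's solution \cite{H} is
\begin{equation}
e^{i\Phi/2}=\frac{\tau_+}{\tau_-},\qquad\tau_\pm=\sum_{J\subseteq\{1,\dots,N\}}\ \prod_{j\in J}(\pm iE_j)\prod_{j<k\in J}\Big(\frac{p_j-p_k}{p_j+p_k}\Big)^2 .\label{tau}
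\end{equation}
By Cauchy's formula, $\tau_\pm=\det(1\pm iV)$ with $V_{jk}=2p_jE_j/(p_j+p_k)$. The matrix $V$ is a Hermitian matrix times the positive Gram matrix $1/(\bar p_j+p_k)$. Its eigenvalues are thus real, so $\tau_-=\bar\tau_+\neq0$ and $\Phi$ is real and smooth.

We solve (\ref{lax}) by the standard dressing argument \cite{BBT}. Let $\tau_\pm^{[p]}$ be $\tau_\pm$ with each $E_k$ multiplied by $(p-p_k)/(p+p_k)$, and set
\begin{equation}
f_\pm(p)=e^{\xi(p)/2}\frac{\tau_\pm^{[p]}}{\tau_\pm},\qquad\Psi=\begin{pmatrix}f_+(p)&f_+(-p)\\ f_-(p)&-f_-(-p)\end{pmatrix}.
\end{equation}
From (\ref{tau}), the residue of $\tau_\pm^{[-p]}$ at $p_j$ is $\pm2ip_jE_j\tau_\pm^{[p_j]}$. Writing $p=e^\theta$, we therefore have near $p_j$
\begin{equation}
\Psi=H_j\begin{pmatrix}1&\kappa_j\\0&1\end{pmatrix},\qquad\kappa_j=\frac{2ie^{c_j}}{\theta-\theta_j},\label{pole}
\end{equation}
with $H_j$ holomorphic and $\kappa_j$ independent of $x$. The points $-p_j$ are covered by $\Psi(-p)=\sigma_3\Psi(p)\sigma_1$. The rational matrix $M=\Psi e^{-\xi\sigma_3/2}$ satisfies $M(\infty)=\sigma_1+\sigma_3$ and $M(0)=e^{-i\Phi\sigma_3/2}M(\infty)$. It follows that $\det\Psi$ has no poles and equals $-2$. The rational matrices $\Psi_u\Psi^{-1}$ and $\Psi_v\Psi^{-1}$ are then regular at $\pm p_j$, and their behavior at $0$ and $\infty$ identifies them with $A$ and $B$. We obtain
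\begin{equation}
Q=\begin{pmatrix}-\rho&\psi_{-p}\\ \psi_p&\rho\end{pmatrix},\qquad\psi_p=f_+(p)f_-(p),\qquad\rho=\tfrac12\big[f_-(p)f_+(-p)-f_+(p)f_-(-p)\big].
\end{equation}
The functions $\psi_{i\lambda}=\overline{\psi_{-i\lambda}}$ are the meson modes. They behave as $e^{i(z\sinh\vartheta-t\cosh\vartheta)}$ for $z\to-\infty$. The definition of $h$ reads
\begin{equation}
\tfrac12\big[\psi_p(x)\psi_{-p}(x')+\psi_{-p}(x)\psi_p(x')\big]=h-\rho(x)\rho(x').\label{split}
\end{equation}

The poles in $p$ carry the zero modes. Let $d$ denote a variation of the parameters $(c_j,\theta_j)$. The entry $(d\Psi\,\Psi^{-1})_{11}$ is rational and even in $p$. It vanishes at $\infty$ and equals $-\frac i2d\Phi$ at $0$. By (\ref{pole}) its singular part at $p_j$ is that of $\frac12\psi_p\,d\kappa_j$. Dividing by $p$ and summing residues gives
\begin{equation}
d\Phi=4\sum_je^{c_j}\big(\psi_p\,dc_j+\partial_\theta\psi_p\,d\theta_j\big)\big|_{p=p_j}.\label{zero}
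\end{equation}
The function $\rho$ is rational and odd, vanishes at $\infty$, and has the singular part of $\kappa_j\psi_p$ at $p_j$. Hence
\begin{equation}
\rho=\frac i2\sum_j\frac{\Phi_{c_j}}{\sinh(\theta-\theta_j)},\qquad\rho\big|_{p=ie^\vartheta}=\frac12\sum_j\frac{\Phi_{c_j}}{\cosh(\vartheta-\theta_j)} .\label{rho}
\end{equation}

Equation (\ref{pole}) also gives $\psi_{-p}=\kappa_j^2\psi_p-2\kappa_j\rho+O(1)$. With $\varepsilon=\theta-\theta_j$, (\ref{zero}) and (\ref{rho}) then yield
\[
4e^{c_j}\psi_p=\Phi_{c_j}+\varepsilon\Phi_{\theta_j}+O(\varepsilon^2),\qquad
e^{-c_j}\psi_{-p}=\frac{\Phi_{c_j}}{\varepsilon^2}+\frac1\varepsilon\Big(-\Phi_{\theta_j}+2\sum_{k\ne j}\frac{\Phi_{c_k}}{\sinh\theta_{jk}}\Big)+O(1).
\]
We now pass to the coordinates $y^a=(q_j,\theta_j)$, where
\begin{equation}
q_j=c_j+\tfrac12\sum_{k\neq j}\log\tanh^2(\theta_{jk}/2)
\end{equation}
with any local branch of the logarithm. Then $\partial_{q_j}=\partial_{c_j}$, while $\partial_{\theta_j}$ acquires the term $-\sum_{k\ne j}(\partial_{c_j}+\partial_{c_k})/\sinh\theta_{jk}$. This absorbs the sum over $k$ in the product of the two expansions, and leaves
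\begin{equation}
\Sigma\equiv\sum_j\Res_{p=p_j}\frac{\psi_{-p}(x)\psi_p(x')}p=\frac14\sum_j\big[\Phi_{q_j}(x)\Phi_{\theta_j}(x')-\Phi_{\theta_j}(x)\Phi_{q_j}(x')\big].\label{Sigma}
\end{equation}

The fluctuation field is
\begin{equation}
\phi=\frac{\hat y^a\Phi_a}{\sqrt g}+\int\frac{d\vartheta}{\sqrt{4\pi}}\big(\hat a_\vartheta\psi_{i\lambda}+\hat a^\dagger_\vartheta\psi_{-i\lambda}\big),\qquad[\hat a_\vartheta,\hat a^\dagger_{\vartheta'}]=\delta(\vartheta-\vartheta'),\quad[\hat q_j,\hat\theta_k]=-\frac{ig}8\delta_{jk}.\label{field}
\end{equation}
The other commutators vanish, and the $\hat y^a$ obey the same reality conditions as the variations $dy^a$. That the soliton parameters can be arranged in canonical pairs is known from \cite{BB}.

We verify that (\ref{field}) satisfies (\ref{ccr}), so that no mode is missing. By (\ref{Sigma}), the discrete part contributes $-\frac i2\Sigma$ to the commutator. The continuum contributes
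\[
\frac1{4\pi}\int_{-i\infty}^{i\infty}\frac{dp}p\,\psi_p(x)\psi_{-p}(x').
\]
Here $\psi_p(x)\psi_{-p}(x')$ is $e^{p\Delta v+\Delta u/p}$ times a rational function equal to $1$ at $0$ and $\infty$. The symmetrically truncated integrals are thus locally uniformly bounded, and it suffices to work off the light cone. If $\Delta u,\Delta v>0$, Jordan's lemma at $0$ and $\infty$ lets us close the contour on the left. The poles $-p_j$ give $\frac i2\Sigma$, and the total vanishes. If $\Delta u>0>\Delta v$, the large arc must lie on the right. This adds $-\frac i2$ times the mean of $\psi_p(x)\psi_{-p}(x')$ over a large circle, which is $R$ by (\ref{split}), (\ref{Riem}) and $\rho(\infty)=0$. The other two cases follow by antisymmetry.

For the state we take a wave packet with $\langle\hat y^a\rangle=0$ and $\frac12\langle\{\hat y^a,\hat y^b\}\rangle=gC^{ab}$, times the meson vacuum. More generally we allow a meson gas, with $\langle\hat a\rangle=\langle\hat a\hat a\rangle=0$ and $\langle\hat a^\dagger_\vartheta\hat a_{\vartheta'}\rangle=n(\vartheta)\delta(\vartheta-\vartheta')$. The occupation $n$ is assumed bounded and decaying faster than every exponential, as a thermal one does. Inserting (\ref{split}) and (\ref{rho}) in the two-point function of (\ref{field}), we find
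\begin{equation}
G=G_\Phi+C^{ab}\Phi_a(x)\Phi_b(x')-\frac1{8\pi}\sum_{j,k}K_{jk}\Phi_{q_j}(x)\Phi_{q_k}(x')+\int\frac{d\vartheta}{2\pi}\,n\,h ,
\end{equation}
where
\begin{equation}
K_{jk}=\int\frac{(\frac12+n)\,d\vartheta}{\cosh(\vartheta-\theta_j)\cosh(\vartheta-\theta_k)},\qquad K_{jk}\big|_{n=0}=\frac{\theta_{jk}}{\sinh\theta_{jk}} .
\end{equation}
The last equality follows by writing the inverse product of hyperbolic cosines as $[\tanh(\vartheta-\theta_k)-\tanh(\vartheta-\theta_j)]/\sinh\theta_{jk}$.

The state is therefore Hadamard, and $S$ consists of terms of the types (\ref{rule1}) and (\ref{rule2}). Define
\begin{equation}
D=\frac12C^{ab}\partial_a\partial_b-\frac1{16\pi}\sum_{j,k}K_{jk}\partial_{q_j}\partial_{q_k}.
\end{equation}
The back reaction is solved by $\eta=(D-\frac14\bar n\Lambda)\Phi$, and (\ref{gen}) becomes
\begin{equation}
\langle T_{\mu\nu}\rangle=\Big[\frac1g-\frac1{8\pi}+D-\frac{\bar n}4(\Lambda+2)\Big]\T_{\mu\nu}+\int\frac{d\vartheta}{2\pi}\,n\,k_\mu k_\nu .\label{gas}
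\end{equation}
For $n=0$ this is (\ref{main}). In that case we also have $\langle:\!F(\hat\Phi)\!:\rangle=(1+gD)F(\Phi)$ for every smooth $F$, which includes the mean field and all vertex operators.

\section{The kink with periodic boundary conditions.}
On a circle of length $L$ the background must solve the field equation with $\Phi(z+L)=\Phi(z)+2\pi$. We therefore replace the truncated kink of \cite{CG} by the static elliptic solution
\begin{equation}
\Phi'=2\sqrt{\sin^2(\Phi/2)+b^2},\qquad\Phi(0)=\pi,\qquad L=\int_0^{2\pi}\frac{d\Phi}{\Phi'} .
\end{equation}
Every $L>0$ corresponds to one $b>0$. The classical densities are $\T_{00}=\Phi'^2-2b^2$ and $\T_{11}=2b^2$.

The operator $-\partial_z^2+\cos\Phi$ is the Lam\'e operator with a single finite gap \cite{MW}. Its band edges are $0$, $b^2$ and $1+b^2$, with eigenfunctions $\Phi'$, $\sin(\Phi/2)$ and $\cos(\Phi/2)$. The last two are antiperiodic. The periodic spectrum thus consists of the zero mode and of double eigenvalues in the upper band, which we parametrize by $\omega^2=\cosh^2\vartheta+b^2$.

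For $p=ie^\vartheta$, the matrix $\Psi_t\Psi^{-1}=\frac12(A-B)$ has eigenvalues $\pm i\omega/2$. Since $A$ and $B$ are static and periodic, we can choose $\Psi$ unitary and smooth in $\vartheta$, with
\[
\Psi_t=-\tfrac i2\omega\Psi\sigma_3,\qquad\Psi(z+L)=\Psi(z)e^{i\Theta(\vartheta)\sigma_3/2}.
\]
Then $\psi=Q_{21}$ is a Bloch wave with frequency $\omega$ and multiplier $e^{i\Theta}$, and $\rho=-Q_{11}=\Phi'/2\omega$. As before, $\mathrm{Re}\,\psi(x)\bar\psi(x')=h-\rho(x)\rho(x')$, and in particular $|\psi|^2=1-\rho^2$. From (\ref{lax}) we get $\partial_z(\Psi^{-1}\partial_\vartheta\Psi)=\frac i2\omega\sigma_3+\frac i4\Phi'Q$. Integrating its first diagonal entry gives
\begin{equation}
\Theta'=\omega\int_0^L|\psi|^2dz=L\omega-\frac{\mathcal J}{\omega}>0,\qquad\mathcal J=\frac14\int_0^L\Phi'^2dz ,
\end{equation}
with $\Theta(0)=\pi$ at the band edge.

The periodic modes lie at the roots $\vartheta_j$ of $\Theta=2\pi j$, which come in pairs $\pm\vartheta$. At $t=0$ the two waves of a pair are complex conjugate up to a phase. They are orthogonal, because $\psi^2\,\partial_\vartheta\omega^2$ is the $z$ derivative of $\psi_z\partial_\vartheta\psi-\psi\,\partial_\vartheta\psi_z$, which is periodic at a root.

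We put these oscillators in their ground state. As in \cite{MSZ,IK}, we leave out the translational mode, which only describes the wave packet of the kink. Poisson summation gives
\begin{equation}
G=\sum_j\frac{\mathrm{Re}\,\psi(x)\bar\psi(x')}{2\Theta'}\bigg|_{\vartheta_j}=\int\frac{d\vartheta}{4\pi}(1+2n_L)\big[h-\rho(x)\rho(x')\big],\qquad n_L=\sum_{r\ge1}\cos r\Theta .
\end{equation}
Integrals containing $n_L$ are defined by removing a smooth cutoff in $\vartheta$. For $|\Delta u|,|\Delta v|<L/4$ they converge together with all their derivatives in $x$ and $x'$. Indeed, after inserting (\ref{rep}), each phase has a $\vartheta$ derivative larger than a constant times $r\cosh\vartheta$ at large $|\vartheta|$, and higher derivatives of at most that order. Each integration by parts therefore gains a factor $(r\cosh\vartheta)^{-1}$. On bounded intervals, $\Theta'>0$ gives arbitrary powers of $1/r$.

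Thus $S$ is again smooth near the diagonal and of the two types already solved:
\begin{equation}
S=\int\frac{d\vartheta}{2\pi}\,n_L\,h-\frac{K_L}{8\pi}\Phi'(z)\Phi'(z'),\qquad K_L=\sum_j\frac{\pi}{\omega^2\Theta'}\bigg|_{\vartheta_j}.
\end{equation}
To make $\eta$ periodic, we add the homogeneous solution $L\partial_L\Phi$ to $\Lambda\Phi$ in (\ref{rule2}). The renormalized tensor is, for every $L$,
\begin{equation}
\langle T_{\mu\nu}\rangle=\Big[\frac1g-\frac1{8\pi}-\frac{K_L}{16\pi}\partial_z^2-\frac{\bar n_L}4\big(z\partial_z+L\partial_L+2\big)\Big]\T_{\mu\nu}+\int\frac{d\vartheta}{2\pi}\,n_L\,k_\mu k_\nu ,\label{circle}
\end{equation}
where $\bar n_L=\int n_L\,d\vartheta/2\pi$.

\section{Comparison and prospects.}
We denote by $T^{\rm mes}_{\mu\nu}$ the part of (\ref{main}) that is of order $g^0$ and independent of the wave packet. For one kink at rest, the case already treated in \cite{MSZ}, we have $\T_{00}=8\sech^2z$ and
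\begin{equation}
T^{\rm mes}_{00}=-\frac3{2\pi}\sech^2z\,\tanh^2z,\qquad T^{\rm mes}_{11}=0 .\label{one}
\end{equation}
The integral is the DHN value $-1/\pi$. Reference \cite{GW} reports a different profile with the same integral, and a pressure $\sech^4z/4\pi$. A static pressure that depends on $z$ is excluded by the conservation law imposed in Section 2.

The exact form factor gives an independent check of (\ref{one}). Let $\nu=g/(8\pi-g)$. Between kinks with rapidity difference $\chi$, the normalized matrix element of the energy density is \cite{BK}, up to kinematic factors $1+O(\chi^2)$,
\[
\frac{\sinh(\chi/2)}{\nu\sinh(\chi/2\nu)}\exp\int_0^\infty\frac{ds}s\,\frac{\sinh\frac{(1-\nu)s}2\,\sin^2\frac{s\chi}{2\pi}}{\sinh\frac{\nu s}2\,\cosh\frac s2\,\sinh s}.
\]
At fixed momentum transfer $k$ we have $\chi=\pi\nu k\,(1+O(g^2))$, and this expression becomes
\[
\frac{\pi k/2}{\sinh(\pi k/2)}\Big(1+\frac{gk^2}{16\pi}+O(g^2)\Big).
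\]
It is the Fourier transform of $(1-\frac g{16\pi}\partial_z^2)\frac12\sech^2z$, as (\ref{main}) predicts.

For $N$ solitons the classical energy is $(8/g)\sum_j\cosh\theta_j$ and does not depend on the $q_j$. Hence $\int T^{\rm mes}_{00}dz=-\frac1\pi\sum_j\cosh\theta_j$ at all times. If the rapidities are real, then along the $j$th trajectory every other $E_k$ tends exponentially to $0$ or $\infty$ as $t\to\pm\infty$. There $\Phi$ tends to a single kink, and $\psi_{i\lambda}$ tends to its meson mode up to a constant phase. So the state $n=0$ contains no mesons before or after the collision. The terms $j\ne k$ in (\ref{main}) die out, and $T^{\rm mes}_{\mu\nu}$ becomes a sum of boosted copies of (\ref{one}) centered on the classical trajectories. This agrees with the known one-loop scattering \cite{FK}.

The terms $j\neq k$ describe the collision itself. For two solitons with $\theta_1=-\theta_2=\theta$, shifts of $q_1$ and $q_2$ are translations in space and time, and (\ref{main}) reduces to
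\begin{equation}
T^{\rm mes}_{\mu\nu}=-\frac1{8\pi}\Big[1+\frac{1+K}{4\cosh^2\theta}\,\partial_z^2+\frac{1-K}{4\sinh^2\theta}\,\partial_t^2\Big]\T_{\mu\nu},\qquad K=\frac{2\theta}{\sinh2\theta}.
\end{equation}
This covers kink-kink and kink-antikink scattering and, for imaginary $\theta$, the breather. In the last two cases $\Phi=4\arctan(\coth\theta\,\sinh Y\sech X)$, with $X=z\cosh\theta$ and $Y=t\sinh\theta$. Near $t=0$,
\[
\T_{00}=8\cosh^2\theta\,\big(1+\tfrac12Y^2\coth^2\theta\,\partial_X^2\big)\sech^2X+O(Y^4).
\]
At the instant of complete overlap we therefore have
\begin{equation}
T^{\rm mes}_{00}(0,z)=-\frac{\cosh^2\theta}\pi\Big[1+\Big(\frac12+\frac{1-K}{4\sinh^2\theta}\Big)\partial_X^2\Big]\sech^2X .
\end{equation}
Its value at the center is $(1-K)\coth^2\theta/2\pi$. This is positive for every collision speed and every breather, whereas the density (\ref{one}) of an isolated kink is nowhere positive.

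On the circle, $\mathcal E=\int_0^L\T_{00}\,dz=4\mathcal J-2b^2L$ satisfies $d\mathcal E/dL=-2b^2$. Integrating (\ref{circle}) gives the total energy
\begin{equation}
\Big(\frac1g-\frac1{8\pi}\Big)\mathcal E+\int\frac{d\vartheta}{2\pi}\,n_L\,\omega\,\Theta' .
\end{equation}
As a check, take $L$ small and neglect $U$, so that $\mathcal E=2\pi^2/L$ and $\Theta=L\omega\ge\pi$ for $\vartheta>0$. The two quantum terms are then $-\pi/4L$ and $\pi/12L$. Their sum is $-\pi/6L$, the Casimir energy of a massless scalar.

Equation (\ref{gen}) also holds when the background contains classical radiation, but we have not evaluated $S$ in that case. It remains open whether a formula like (\ref{main}) persists at two loops. The extension to colliding domain walls is open as well, since fluctuations with transverse momentum are not given by the Lax pair (\ref{lax}).

\end{document}
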